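# Higher-order quasi-Monte Carlo for lognormal diffusion: an order barrier and the optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For PDEs with uniformly distributed parameters, quasi-Monte Carlo (QMC) rules reach arbitrarily high, dimension-independent orders of convergence. Whether the same is possible for lognormal coefficients has been open. We prove that it is not. For a fixed diffusion problem with one Gaussian parameter, every equal-weight rule with $N$ nodes has error at least $N^{-1}e^{-C\sqrt{\log N}}$.

We then determine the optimal orders when the expansion of the Gaussian field is $\ell^p$-summable, $0<p\le1$. They are $1$ for equal weights, $2/p-1$ for deterministic rules with arbitrary weights, and $2/p-1/2$ for randomized rules. For uniform parameters, in contrast, we construct equal-weight rules of optimal order $2/p-1$, improving the known QMC order $1/p$.

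## 1. The problem and the results

Let $\gamma$ be the standard Gaussian product measure on $\mathbb R^{\mathbb N}$. Let $u(y)\in V=H^1_0(D)$ solve

$$-\nabla\cdot(a(y)\nabla u(y))=f,\qquad a(y)=a_0\exp\Big(\sum_{j\ge1}y_j\psi_j\Big).\tag{1}$$

Here $a_0$ is bounded above and away from zero, and $\|v\|_V=\|\nabla v\|_{L^2}$. We make the standard assumption

$$\|\psi_j\|_{L^\infty}\le b_j,\qquad b_1\ge b_2\ge\dots>0,\qquad b\in\ell^p,\quad 0<p\le1 .$$

The task is to approximate $IF=\int F\,d\gamma$, for $F=u$ or $F=G(u)$ with $G\in V'$, by a rule $QF=\sum_iw_iF(y^i)$ with at most $N$ nodes. A *QMC rule* has equal weights that sum to one. *Order $\alpha$* means error $O(N^{-\alpha+\delta})$ for every $\delta>0$.

### 1.1 Previous results

**Uniform parameters.** Interlaced polynomial lattice rules have order $1/p$ (Dick, Kuo, Le Gia, Nuyens and Schwab [2]; see also [3]). The multilevel estimators of Dick, Gantner, Le Gia and Schwab [1] rest on this bound. Smolyak rules, whose weights are signed, have order $2/p-1$ (Zech and Schwab [4]).

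**Lognormal coefficients, equal weights.** Graham, Kuo, Nichols, Scheichl, Schwab and Sloan [5] proved the root-mean-square order $\min(1,1/p-1/2)$. Related dimension-independent results for other expansions, point sets and coefficient models include [6–8]. Kuo and Nuyens [9, §1.3], who define QMC rules by equal weights, recorded the problem:

> "There is as yet no QMC theory that can give higher order convergence for the lognormal case."

Higher orders for Gaussian integrals have since been obtained by decomposition methods, importance sampling and changes of variables [10–12]. These devices make the weights unequal.

**Lognormal coefficients, arbitrary weights.** Dũng, Nguyen, Schwab and Zech [13, §6] proved the order $2/p-5/2$ for Smolyak rules. Least-squares recovery has $L^2$ order $1/p-1$ [14], so even doubling it by a parity argument would give only $2/p-2$. Marcati, Schwab and Zech [15] improved the best $N$-term approximation rates of [13]. I know of no matching lower bounds for cubature applied to (1).

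### 1.2 New results

| Setting | Previous order | Optimal order, proved here |
|---|---|---|
| Gaussian, equal weights | $\min(1,\,1/p-1/2)$ | $1$ |
| Gaussian, any weights, deterministic | $\max(2/p-5/2,\,1/p-1)$ | $2/p-1$ |
| Gaussian, any weights, randomized | as in the rows above | $2/p-1/2$ |
| Uniform, equal weights, deterministic, $p<1$ | $1/p$ | $2/p-1$ |

Call a rule *$N$-balanced* if its weights sum to $1$ and each is at least $1/N$. Every QMC rule with at most $N$ nodes is $N$-balanced, however its nodes are generated.

**Theorem 1 (order barrier).**

**(a)** Let $D\subset\mathbb R^2$ be a bounded, simply connected Lipschitz domain and let $0<\beta\le1$. There is an open set $A\subset D$ such that the following holds for (1) with $f=1$ and $a(y)=\exp(\beta y\mathbf 1_A)$, $y\in\mathbb R$. For all large $N$ there are $G_1,G_2\in V'$ of norm at most one such that every $N$-balanced rule satisfies

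$$\|Qu-Iu\|_V\ \ge\ \max_{i=1,2}G_i(Qu-Iu)\ \ge\ N^{-1}e^{-C\sqrt{\log N}},\tag{2}$$

where $C=C(D,\beta)$. Moreover, for any sequence of possibly random $N$-balanced rules $Q_N$, $N\to\infty$, there is a single $G\in V'$ with

$$\limsup_N N^{1+\delta}\,\mathbb E|G(Q_Nu-Iu)|=\infty\quad\text{for every }\delta>0 .$$

**(b)** Smooth coefficients do not remove the barrier. Consider

$$(au')'=0\ \text{ on }(-1,1),\qquad u(-1)=0,\quad u(1)=1,\qquad a(x,y)=e^{(\theta-\beta y)x},$$

and let $F(y)$ be the value of the solution at $x=0$. For every $\delta>0$ there is $\Theta$ such that, for all large $N$, every possibly random $N$-balanced rule has $\mathbb E|QF-IF|\ge N^{-1-\delta}$ for some $(\beta,\theta)\in[0,1]\times[0,\Theta]$.

Since (2) is one-sided, it also holds for the median of an odd number of $N$-balanced rules: one index $i$ works for a majority of them.

The remaining Gaussian results concern a class of holomorphic integrands. Put

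$$|z|_b=\sum_jb_j|z_j|,\qquad Y=\{y\in\mathbb R^{\mathbb N}:|y|_b<\infty\},\qquad M=\int e^{|y|_b}\,d\gamma<\infty .$$

Then $\gamma(Y)=1$, and all nodes are taken in $Y$. For a complex Banach space $X$, let $\mathcal B(X)$ be the set of holomorphic maps $F:\{z\in Y+iY:|\operatorname{Im}z|_b<1\}\to X$ with

$$\|F(z)\|\le e^{|\operatorname{Re}z|_b}.$$

On this tube, $\operatorname{Re}a(z)\ge(\operatorname{ess\,inf}a_0)\cos(1)\,e^{-|\operatorname{Re}z|_b}$. By the Lax–Milgram lemma and the holomorphy of operator inversion, $u$ is a constant multiple of an element of $\mathcal B(V_{\mathbb C})$. The same is true, with the same constant, of all Galerkin approximations and dimension truncations of $u$.

**Theorem 2 (equal weights attain order one).** Let $b\in\ell^1$ and $\delta>0$. For every $N$ there is a QMC rule with at most $N$ nodes such that $\|QF-IF\|\le C_{b,\delta}N^{-1+\delta}$ for all $F\in\mathcal B(X)$.

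**Theorem 3 (arbitrary weights).** Let $b\in\ell^p$, $0<p\le1$. For every $N$ there is a rule with at most $N$ nodes such that

$$\|QF-IF\|\le C_{b,p}\,N^{-(2/p-1)}\qquad\text{for all }F\in\mathcal B(X).$$

There is also a random rule with at most $N$ nodes such that, when $X$ is a Hilbert space,

$$(\mathbb E\|QF-IF\|^2)^{1/2}\le C_{b,p}\,N^{-(2/p-1/2)}\qquad\text{for all }F\in\mathcal B(X).$$

**Theorem 4 (lower bounds).**

**(a)** Every deterministic algorithm using at most $N$ evaluations, even an adaptive and nonlinear one, has worst-case error at least $\frac14\sum_{j>N}b_j^2$ on $\mathcal B(\mathbb C)$.

**(b)** Every random rule with at most $N$ nodes has worst-case root-mean-square error at least $\frac14(\sum_{j>N}b_j^4)^{1/2}$ on $\mathcal B(\mathbb C)$. There is also one fixed problem (1) for which every rule with at most $N$ nodes satisfies $\|Qu-Iu\|_V\ge\frac18(\sum_{j>N}b_j^4)^{1/2}$, for every $N$.

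For $b_j=(j\log^2(j+1))^{-1/p}$, these bounds match Theorem 3 up to a factor $(\log N)^{4/p}$. Both exponents are therefore optimal.

**Theorem 5 (uniform parameters).** Let $b\in\ell^p$, $0<p<1$, and $\delta>0$. For every $N$ there is a QMC rule for the uniform measure on $[-1,1]^{\mathbb N}$, with at most $N$ nodes, whose error is at most $C_{b,p,\delta}N^{-(2/p-1)+\delta}$ for every continuous $F:[-1,1]^{\mathbb N}\to X$ satisfying

$$\|\partial^\nu F\|_\infty\le|\nu|^{|\nu|}b^\nu\quad\text{for all finitely supported }\nu .\tag{3}$$

For suitable $b\in\ell^p$, no deterministic algorithm has a higher order on this class.

By Cauchy's formula, the $(b,p,\varepsilon)$-holomorphic integrands of [1,3] satisfy (3), up to a constant factor and with $b/\varepsilon$ in place of $b$.

**Method.** The key idea of [1] is to continue the integrand holomorphically, turn the complex bounds into cubature bounds by Cauchy's formula, and apply these to the increments of a telescoping sum. Our upper bounds follow this plan. For the barrier we reverse it: Cauchy's formula on the boundary of the strip of holomorphy produces functionals of the solution that balanced rules cannot integrate accurately.

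**Scope.** Cost means the number of evaluations of $F$. The rules in Theorems 2 and 5 come from averaging arguments, in which a random draw succeeds with probability at least $1/2$. The rules in Theorem 3 have signed weights. The best Gaussian order for positive but unequal weights is not determined here.

## 2. Two elementary lemmas

We use the conventions $0^0=1$ and $\alpha_{\mathfrak u}=\prod_{j\in\mathfrak u}\alpha_j$. Sets $\mathfrak u\subset\mathbb N$ are finite, and multi-indices are finitely supported.

**Lemma 6.** If $F\in\mathcal B(X)$ and $y\in Y$, then $\|\partial^\nu F(y)\|\le e\,|\nu|^{|\nu|}b^\nu e^{|y|_b}$.

*Proof.* Let $k=|\nu|\ge1$, and list the variables of differentiation, with multiplicity, as $j_1,\dots,j_k$. The map $t\mapsto F(y+\sum_it_i\mathbf e_{j_i}/b_{j_i})$ is holomorphic on the polydisc $|t_i|<1/k$, where it is bounded by $e^{1+|y|_b}$. Apply Cauchy's estimate to $\partial_{t_1}\cdots\partial_{t_k}$ at $t=0$. ∎

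**Lemma 7.** If $\alpha\in\ell^1$ is nonnegative, then $\sum_{\mathfrak u}|\mathfrak u|^{|\mathfrak u|}\alpha_{\mathfrak u}<\infty$.

*Proof.* Since $k^k\le e^kk!=\int_0^\infty(et)^ke^{-t}dt$, the sum is at most $\int_0^\infty e^{-t}\prod_j(1+e\alpha_jt)\,dt$. Choose $s$ with $e\sum_{j>s}\alpha_j\le\frac12$. The product is then at most a polynomial times $e^{t/2}$. ∎

Lemma 7 needs no smallness of $\|\alpha\|_1$, so it absorbs factors of the form $C^{|\mathfrak u|}$.

## 3. The order barrier

In this section $\gamma$ is the standard Gaussian measure on $\mathbb R$, and

$$s_t(y)=\frac1{1+e^{\beta(y-t)}}.$$

The next lemma examines the outermost nodes of a rule, in the spirit of Bernstein's classical argument for Chebyshev quadrature.

**Lemma 8.** Let $0<\beta\le1$ and $L=\log N$, and suppose that $K:=\beta\sqrt L\ge100$. Put $J=[\sqrt L,10\sqrt L]$. There are continuous functions $h_1,h_2:J\to[-1,1]$ such that every $N$-balanced rule satisfies

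$$\max_{i=1,2}\int_Jh_i(t)\,(Q-I)s_t\,dt\ \ge\ N^{-1}e^{-16L/K}.$$

*Proof.* Throughout we use $L/K\ge\sqrt L\ge K\ge100$.

*Step 1: two test functions.* Put

$$\kappa=1+1/K,\qquad R=\sqrt{2\kappa L}\in[\sqrt{2L},2\sqrt L],\qquad k_\tau(y)=e^{-K(y-\tau)^2/2}.$$

Completing the square gives $K(y-\tau)^2+y^2=(1+K)(y-\tau/\kappa)^2+\tau^2/\kappa$. Hence

$$k_\tau\,d\gamma\ \text{ has mass }(1+K)^{-1/2}e^{-\tau^2/(2\kappa)}\text{ and barycentre }\tau/\kappa.\tag{4}$$

With $\tau_*=\kappa(R+1)\in[R,2R]$, define

$$g_1(y)=\int_R^{4R}k_\tau(y)\,d\tau,\qquad g_2(y)=(R-y)\,k_{\tau_*}(y).$$

We claim that every $N$-balanced rule satisfies

$$\max_i\,(Q-I)g_i\ \ge\ \tfrac12e^{-L-9L/K}.\tag{5}$$

Suppose first that some node $y$ lies in $[R,4R]$. Then $g_1(y)\ge(eK)^{-1/2}$. Since $g_1\ge0$, we get $Qg_1\ge e^{-L}(eK)^{-1/2}$. By (4),

$$Ig_1\le K^{-1/2}\int_R^\infty e^{-\tau^2/(2\kappa)}d\tau\le K^{-1/2}\frac\kappa R\,e^{-L}.$$

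As $\kappa/R\le0.1$, it follows that $(Q-I)g_1\ge\frac12K^{-1/2}e^{-L}$. This implies (5).

Suppose next that no node lies in $[R,4R]$. We have $g_2\ge0$ on $(-\infty,R]$. For $y>4R$ we have $|g_2(y)|\le ye^{-Ky^2/8}\le e^{-3L}$. Thus $Qg_2\ge-e^{-3L}$. On the other hand, (4) gives

$$-Ig_2=(1+K)^{-1/2}e^{-\kappa(R+1)^2/2}\ge e^{-L-9L/K}.$$

Here we used $\kappa(R+1)^2/2=\kappa^2L+\kappa R+\kappa/2\le L+8L/K$ and $(1+K)^{-1/2}\ge e^{-L/K}$. Again (5) follows.

*Step 2: representation by the functions $s_t$.* Let $\rho=\pi/\beta\le\sqrt L$. The functions $g_i$ are entire, real on $\mathbb R$, and decay rapidly in horizontal strips.

For real $y$, the function $\zeta\mapsto(1-e^{\beta(y-\zeta)})^{-1}$ has exactly one pole in $|\operatorname{Im}\zeta|\le\rho$. It lies at $\zeta=y$ and has residue $1/\beta$. At $\zeta=t\pm\mathrm i\rho$ the function equals $s_t(y)$. The residue theorem therefore gives

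$$g_i(y)=\int_{\mathbb R}\tilde h_i(t)s_t(y)\,dt,\qquad \tilde h_i(t)=\frac{\beta}{2\pi\mathrm i}\big(g_i(t-\mathrm i\rho)-g_i(t+\mathrm i\rho)\big)\in\mathbb R.\tag{6}$$

We have $|k_\tau(t\pm\mathrm i\rho)|=e^{K\rho^2/2}k_\tau(t)$, and $K\rho^2/2=\pi^2L/(2K)\le5L/K$. Put $d(t)=\operatorname{dist}(t,[R,4R])$. Using $|x|e^{-Kx^2/4}\le1$ for the linear factor in $g_2$, we obtain

$$|\tilde h_i(t)|\le6\sqrt L\,e^{5L/K}e^{-Kd(t)^2/4}\le e^{6L/K}e^{-Kd(t)^2/4}.$$

Outside $J$ we have $d(t)\ge0.4\sqrt L$, so

$$\int_{\mathbb R\setminus J}|\tilde h_i|\le e^{6L/K-KL/25}\le e^{-3L}.$$

Since $|(Q-I)s_t|\le1$, (5) and (6) yield

$$\max_i\int_J\tilde h_i(t)\,(Q-I)s_t\,dt\ge\tfrac14e^{-L-9L/K}.$$

Take $h_i=e^{-6L/K}\tilde h_i$. ∎

**Proof of Theorem 1(b).** With $z=\theta-\beta y$,

$$F(y)=\frac{\int_{-1}^0e^{-zx}dx}{\int_{-1}^1e^{-zx}dx}=\frac1{1+e^{-z}}.$$

So $F=s_t$ when $\theta=\beta t$. Take $K=\max(100,32/\delta)$, $\Theta=10K$ and $\beta=K/\sqrt L$. For large $N$ we have $\beta\le1$, and Lemma 8 gives

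$$\int_J|(Q-I)s_t|\,dt\ge N^{-1-\delta/2}$$

for every realization of $Q$. Hence some $t\in J$ satisfies $\mathbb E|(Q-I)s_t|\ge N^{-1-\delta/2}/(9\sqrt L)$. This is at least $N^{-1-\delta}$ for large $N$, and $\theta=\beta t\le\Theta$. ∎

**Proof of Theorem 1(a).** We construct one PDE whose solution contains all $s_t$ with $t$ large.

*Transfer to a strip.* Let $S=\mathbb R\times(-2,2)$, let $\Psi:S\to D$ be a conformal bijection, and set $A=\Psi(\mathbb R\times(-1,1))$. The map $v\mapsto v\circ\Psi$ is an isometry of $V$ onto $H^1_0(S)$ for the Dirichlet norms. The function $U=u(y)\circ\Psi$ satisfies

$$\int_S\tilde a\,\nabla U\cdot\nabla v=\int_S\omega v\qquad(v\in C_c^\infty(S)).$$

Here $\omega=|\Psi'|^2$ is positive and integrable. The coefficient $\tilde a$ equals $e^{\beta y}$ for $|x_2|<1$ and equals $1$ elsewhere.

*The trace on the interfaces.* Take the Fourier transform in $x_1$. For almost every $\xi$ we have $\hat U(\xi,\cdot)\in H_0^1(-2,2)$ and

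$$\int_{-2}^2\tilde a\,(\partial_2\hat U\,\chi'+\xi^2\hat U\chi)\,dx_2=\int_S\omega\,e^{-\mathrm i\xi x_1}\chi(x_2)\,dx\qquad\text{for all }\chi\in H^1_0(-2,2).$$

This follows first for a countable dense set of smooth $\chi$, and then for all $\chi$ by continuity. For $\xi>0$ choose

$$\chi_\xi(x)=\frac{\cosh\xi x}{\cosh\xi}\quad(|x|\le1),\qquad\chi_\xi(x)=\frac{\sinh(\xi(2-|x|))}{\sinh\xi}\quad(1\le|x|\le2).$$

On each of the three intervals, $\chi_\xi''=\xi^2\chi_\xi$. Integration by parts turns the left-hand side into

$$\xi\,(e^{\beta y}\tanh\xi+\coth\xi)\,\big(\hat U(\xi,1)+\hat U(\xi,-1)\big).$$

Let $\Gamma v$ be the Fourier transform of the sum of the traces of $v\circ\Psi$ on the lines $x_2=\pm1$. The operator $\Gamma:V\to L^2(\mathbb R)$ is bounded. We have shown that, for every $y$ and almost every $\xi>0$,

$$(\Gamma u(y))(\xi)=\frac{\mu(\xi)}{1+e^{\beta y}\tanh^2\xi},\qquad\mu(\xi)=\frac{\tanh\xi}{\xi}\int_S\omega\,e^{-\mathrm i\xi x_1}\chi_\xi(x_2)\,dx.\tag{7}$$

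Since $0\le\chi_\xi\le1$, dominated convergence gives $\mu(0+)=\int_S\omega\min(1,2-|x_2|)\,dx>0$. So $|\mu|\ge c>0$ on some interval $(0,\xi_0]$.

*The functionals.* Put $\xi(t)=\operatorname{artanh}(e^{-\beta t/2})$, so that $\tanh^2\xi(t)=e^{-\beta t}$. For large $N$ we have $\xi(J)\subset(0,\xi_0]$. Define

$$\tilde G_i(v)=\operatorname{Re}\int_Jh_i(t)\,\frac{(\Gamma v)(\xi(t))}{\mu(\xi(t))}\,dt .$$

On $J$ we have $|\xi'(t)|\ge\frac\beta2e^{-5\sqrt L}$. A change of variables and the Cauchy–Schwarz inequality give $\|\tilde G_i\|_{V'}\le C'e^{5\sqrt L}$. By (7),

$$\tilde G_i(u(y))=\int_Jh_i(t)s_t(y)\,dt\qquad\text{for every }y.$$

Apply Lemma 8, where $L/K=\sqrt L/\beta$, and divide by $C'e^{5\sqrt L}$. This proves (2).

*A single functional.* Put $p_N(G)=Ne^{2C\sqrt{\log N}}\,\mathbb E|G(Q_Nu-Iu)|$. The sets

$$\{G\in V':p_N(G)\le k\text{ for all }N\ge k\},\qquad k\in\mathbb N,$$

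are convex and symmetric, and they are closed by Fatou's lemma. If they covered $V'$, Baire's theorem would bound $p_N$ on the unit ball uniformly for large $N$. But (2) gives $p_N(G_1)+p_N(G_2)\ge e^{C\sqrt{\log N}}$. Hence some $G$ has $\limsup_Np_N(G)=\infty$, which implies the last assertion. ∎

## 4. Proof of Theorem 2

We use random digital nets, as in [16]. It suffices to treat $N=2^m$ and to prove the bound $CN^{-1+2\delta}$ for $0<\delta<\frac12$.

*A telescoping expansion.* Partition $\mathbb R$ into $2^l$ intervals of equal Gaussian mass, and let $P_l$ be the corresponding conditional expectation. Put $D_0=P_0$ and $D_l=P_l-P_{l-1}$. On a cell of level $l-1$, the function $D_lg$ equals $\pm\frac12$ times the difference between the averages of $g$ over the right and left subcells.

Let $W(y)=\int_0^ye^{b_1|x|}dx$. Since $W$ is increasing, these differences for $g=W$ are positive. Their sum is at most the average of $W$ on the last cell of level $l$ minus its average on the first. By Hölder's inequality,

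$$\int|D_lW|\,d\gamma\le2\|W\|_{L^{1/\delta}(\gamma)}\,2^{-(1-\delta)l}\qquad(l\ge1).\tag{8}$$

For a multi-index $\mathbf l$ with support $\mathfrak u$, put $D_{\mathbf l}=\bigotimes_jD_{l_j}$. A mixed difference in the variables $\mathfrak u$ is the integral of the mixed first derivative over a box. So Lemma 6 gives, for all $F\in\mathcal B(X)$,

$$\|D_{\mathbf l}F(y)\|\le\Omega_{\mathbf l}(y):=eM\,|\mathfrak u|^{|\mathfrak u|}b_{\mathfrak u}\prod_{j\in\mathfrak u}|D_{l_j}W(y_j)|.$$

By (8) and Lemma 7,

$$\sum_{\mathbf l}2^{(1-2\delta)|\mathbf l|}\,I\Omega_{\mathbf l}<\infty.\tag{9}$$

In particular, $\sum_{\mathbf l}\Omega_{\mathbf l}(y)<\infty$ for almost every $y\in Y$. At every such point, $F(y)=\sum_{\mathbf l}D_{\mathbf l}F(y)$ for all $F\in\mathcal B(X)$. Indeed, the sum over $\mathbf l\in\{0,\dots,n\}^s$ is the average of $F$ over the level-$n$ cell of $y$ in the first $s$ coordinates. It tends to $F(y)$ as first $n\to\infty$ and then $s\to\infty$, by continuity and dominated convergence. Also, $D_{\mathbf 0}F=IF$.

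*The net.* Choose all $c_{j,i}\in\mathbb F_2^m$ and $d_{j,i}\in\mathbb F_2$ independently and uniformly. For $n\in\mathbb F_2^m$, let $t^n_j\in[0,1]$ have $i$-th binary digit $\langle c_{j,i},n\rangle+d_{j,i}$. Let $y^n_j$ be the Gaussian quantile of $t^n_j$, and let $Q$ be the average over the nodes $y^n$. Each node has law $\gamma$, so almost surely the expansion above holds at all nodes.

For $\mathbf l\ne\mathbf0$, the function $D_{\mathbf l}F$ has mean zero and depends on $|\mathbf l|$ digits. It is therefore a combination of the $2^{|\mathbf l|}-1$ nonconstant Walsh characters $\chi$ in these digits, with coefficients of norm at most $I\Omega_{\mathbf l}$.

For each such character, $|Q\chi|$ equals $1$ if the corresponding vectors $c_{j,i}$ sum to zero, and equals $0$ otherwise. Thus $\mathbb E|Q\chi|=1/N$. Consequently,

$$\|QD_{\mathbf l}F\|\le Z_{\mathbf l}:=\min\Big(Q\Omega_{\mathbf l},\ I\Omega_{\mathbf l}\sum_\chi|Q\chi|\Big),$$

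where $Z_{\mathbf l}$ does not depend on $F$, and

$$\mathbb EZ_{\mathbf l}\le I\Omega_{\mathbf l}\,\min(1,2^{|\mathbf l|}/N)\le I\Omega_{\mathbf l}\,(2^{|\mathbf l|}/N)^{1-2\delta}.$$

The worst-case error is at most $\sum_{\mathbf l\neq\mathbf0}Z_{\mathbf l}$. By (9), the expectation of this sum is at most $CN^{-1+2\delta}$. ∎

## 5. Proof of Theorem 3

We use a Smolyak construction. The gain from symmetry is the idea of Zech and Schwab [4], and the randomization of increments is in the spirit of Rhee and Glynn [17]. Put $q=p/2$ and fix an integer $r\ge8/p$.

*Univariate rules.* Let $\varphi$ be the Gaussian density. Set $T_0g=g(0)$. For $l\ge1$ and $h=2^{-l}$, set

$$T_lg=\frac{\sum_{|k|\le4^l}h\,\varphi(kh)\,g(kh)}{\sum_{|k|\le4^l}h\,\varphi(kh)}.$$

These rules are nested, and $T_l$ has at most $9^l$ nodes. We claim:

$$\text{if }\ \|g^{(k)}(y)\|\le He^{b_1|y|}\ \text{ for }2\le k\le r,\quad\text{then}\quad\|T_lg-Ig\|\le CH2^{-rl}.\tag{10}$$

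By duality we may assume that $g$ is scalar. Every $T_l$ is exact on affine functions, so we may also assume $g(0)=g'(0)=0$. Then $|g^{(k)}(y)|\le H(1+y^2)e^{b_1|y|}$ for $0\le k\le r$. This settles the case $l=0$.

For $l\ge1$, Poisson summation gives

$$\Big|h\sum_{k\in\mathbb Z}(g\varphi)(kh)-Ig\Big|\le Ch^r\|(g\varphi)^{(r)}\|_{L^1(\mathbb R)}\le CHh^r.$$

The terms with $|kh|>1/h$ contribute $O(Hh^r)$, by Gaussian decay. The same argument shows that the denominator of $T_l$ is $1+O(h^r)$. It is positive for each $l$, and hence bounded away from zero. This proves (10).

*Increments.* Put $\Delta_0=T_0$, $\Delta_l=T_l-T_{l-1}$ and $\Delta_{\mathbf l}=\bigotimes_j\Delta_{l_j}$. The rule $\Delta_{\mathbf l}$ uses at most $9^{|\mathbf l|}$ nodes. Apply (10) successively in each variable of $\mathfrak u=\operatorname{supp}\mathbf l$, and then use Lemma 6. This gives

$$\|\Delta_{\mathbf l}F\|\le e\,C^{|\mathfrak u|}2^{-r|\mathbf l|}\max_{\nu\in\{2,\dots,r\}^{\mathfrak u}}|\nu|^{|\nu|}b^\nu .$$

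Let $B_{\mathfrak v}=(r|\mathfrak v|)^{|\mathfrak v|}b_{\mathfrak v}$. By Lemma 7, $B_*=\sup_{\mathfrak v}B_{\mathfrak v}$ is finite. For $\nu$ as above, put $\mathfrak u_k=\{j:\nu_j\ge k\}$. Then $\mathfrak u_1=\mathfrak u_2=\mathfrak u$ and $|\nu|=\sum_{k=1}^r|\mathfrak u_k|$. Convexity of $x\log x$ gives

$$|\nu|^{|\nu|}b^\nu\le\prod_{k=1}^rB_{\mathfrak u_k}\le B_*^{r-2}B_{\mathfrak u}^2.$$

Therefore

$$\|\Delta_{\mathbf l}F\|\le E_{\mathbf l}:=e\,B_*^{r-2}\,C^{|\mathfrak u|}\,2^{-r|\mathbf l|}B_{\mathfrak u}^2 .$$

Since $9\cdot2^{-rq}\le9/16$ and $2q=p\le1$, Lemma 7 yields

$$\Sigma:=\sum_{\mathbf l}9^{|\mathbf l|}E_{\mathbf l}^q\le C'\sum_{\mathfrak u}|\mathfrak u|^{p|\mathfrak u|}\prod_{j\in\mathfrak u}(C'b_j^p)<\infty.$$

In particular, $\sum_{\mathbf l}\Delta_{\mathbf l}F$ converges absolutely. Its partial sum over $\{0,\dots,n\}^s$ is $T_n^{\otimes s}$ applied to $F(y_1,\dots,y_s,0,\dots)$. Letting $n\to\infty$ and then $s\to\infty$ shows, by dominated convergence, that the sum equals $IF$.

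*The deterministic rule.* Let $\tau=(\Sigma/N)^{1/q}$ and

$$Q=\sum_{E_{\mathbf l}\ge\tau}\Delta_{\mathbf l}.$$

This rule has at most $\tau^{-q}\Sigma=N$ nodes. Its error is at most

$$\sum_{E_{\mathbf l}<\tau}E_{\mathbf l}\le\tau^{1-q}\Sigma=\Sigma^{2/p}N^{1-2/p}.$$

*The random rule.* Let $\tau=(2\Sigma/N)^{1/q}$ and $\pi_{\mathbf l}=\min(1,(E_{\mathbf l}/\tau)^q)$. Select each $\mathbf l$ independently with probability $\pi_{\mathbf l}$, and let $Q$ be the sum of $\pi_{\mathbf l}^{-1}\Delta_{\mathbf l}$ over the selected indices.

The expected number of nodes is at most $N/2$, and $Q$ is unbiased. In a Hilbert space,

$$\mathbb E\|QF-IF\|^2\le\sum_{E_{\mathbf l}<\tau}\frac{E_{\mathbf l}^2}{\pi_{\mathbf l}}\le\tau^{2-q}\Sigma=CN^{1-4/p}.$$

Finally, condition on the event that at most $N$ nodes are used. This event has probability at least $1/2$, so the bound at most doubles. ∎

## 6. Proof of Theorem 4

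If $|v_j|\le b_j$ for all $j$, then $F_v(z)=\exp(-\sum_jv_jz_j)$ belongs to $\mathcal B(\mathbb C)$. These integrands arise from (1), since $\psi_j\equiv v_j$ gives $u(y)=F_v(y)u(0)$.

**(a)** Let $y^1,\dots,y^N$ be the points that the algorithm queries on the input $F_0=1$. For $n>N$, take a vertex $v$ of the polytope

$$\Big\{v\in\mathbb R^n:\ |v_j|\le b_j\text{ for all }j,\quad\sum_{j\le n}v_jy^i_j=0\text{ for all }i\Big\}.$$

At least $n-N$ of the box constraints are active at $v$. Hence $\|v\|_2^2\ge\sum_{N<j\le n}b_j^2$.

The algorithm sees the same data for $F_v$ and $F_0$, but

$$IF_v-IF_0=e^{\|v\|_2^2/2}-1\ge\tfrac12\|v\|_2^2.$$

Its error on one of the two inputs is therefore at least $\frac14\|v\|_2^2$. Let $n\to\infty$.

**(b)** Give $\{\pm1\}^{\mathbb N}$ the uniform measure. For $\epsilon,\eta\in\{\pm1\}^{\mathbb N}$, put $v_j=b_j(\epsilon_j+\eta_j)/2$. We regard $QF_v$ and $IF_v$ as integral kernels in $(\epsilon,\eta)$.

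Each value $F_v(y^i)$ is a function of $\epsilon$ times a function of $\eta$. So the kernel $QF_v$ has rank at most $N$. On the other hand,

$$IF_v=\prod_je^{b_j^2/4}\big(\cosh(b_j^2/4)+\epsilon_j\eta_j\sinh(b_j^2/4)\big).$$

This kernel is diagonal in the Walsh basis, and the character $\epsilon_j$ has eigenvalue at least $b_j^2/4$. By Schmidt's theorem on best approximation of rank $N$,

$$\iint|QF_v-IF_v|^2\,d\epsilon\,d\eta\ \ge\ \frac1{16}\sum_{j>N}b_j^4.\tag{11}$$

This holds for every realization of $Q$. Taking expectations proves the first claim.

For the second claim, take $D=(-1,1)$, $f=a_0=1$, and

$$\psi_j(x)=\tfrac12b_j\big(r_{2j}(|x|)+r_{2j+1}(|x|)\big),$$

where $r_k$ is the Rademacher function of the $k$-th binary digit. By symmetry, $u'(x,y)=-xF_{v(x)}(y)$ with $v_j(x)=\psi_j(x)$. On $(\frac12,1)$, the functions $r_k$ with $k\ge2$ are independent uniform signs, and $x^2\ge\frac14$. Hence $\|Qu-Iu\|_V^2$ is at least one quarter of the integral in (11). ∎

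## 7. Proof of Theorem 5

Cubature from error-correcting codes appears in Victoir and Kuperberg [18]. We use binary Goppa codes with locators of varying degree, as studied by Bezzateev and Shekhunova [19]. The degree of a locator will encode the importance of a binary digit.

*Walsh expansion.* Write $y_j=\sum_{i\ge1}2^{-i}\epsilon_{j,i}$ with independent uniform signs $\epsilon_{j,i}$. Enumerate the pairs $(j,i)$ by $n\in\mathbb N$ so that $\alpha_n=2^{-i}b_j$ is nonincreasing. Then $\alpha\in\ell^p$, so $\alpha_n\le Cn^{-1/p}$.

The Walsh coefficient $\hat F(\mathfrak u)=\mathbb E[F\epsilon_{\mathfrak u}]$ is an average of the mixed first derivative of $F$ in the variables $\epsilon_n\in[-1,1]$, $n\in\mathfrak u$. By (3),

$$\|\hat F(\mathfrak u)\|\le|\mathfrak u|^{|\mathfrak u|}\alpha_{\mathfrak u}.$$

By Lemma 7 and continuity, the Walsh series converges absolutely to $F$ at every point.

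*The net.* Let $P_1,P_2,\dots$ be the irreducible polynomials in $\mathbb F_2[x]$, ordered by degree. There are at least $2^m/(2m)$ of degree $m$. It follows that $2^{\deg P_n}\le Cn\log(n+1)$.

Choose an irreducible polynomial $g$ of degree $m$ uniformly at random. In the $(m+1)$-dimensional space $\mathbb F_2[x]/(g)\oplus\mathbb F_2$, define

$$c_n=(P_n'/P_n\bmod g,\ 0)\quad\text{if }P_n\ne g,\qquad c_n=(0,1)\quad\text{if }P_n=g.$$

Each linear form $\phi$ on this space defines a node through $\epsilon_n=(-1)^{\phi(c_n)}$. Let $Q$ be the average over these $2^{m+1}$ nodes. Then $Q\epsilon_{\mathfrak u}=1$ if $\sum_{n\in\mathfrak u}c_n=0$, and $Q\epsilon_{\mathfrak u}=0$ otherwise.

*Which characters survive.* Let $\mathfrak u\ne\emptyset$, $\sigma=\prod_{n\in\mathfrak u}P_n$ and $d(\mathfrak u)=\deg\sigma$. Suppose that $\sum_{n\in\mathfrak u}c_n=0$. The last component shows that $g\nmid\sigma$. Since $\sum_{n\in\mathfrak u}P_n'/P_n=\sigma'/\sigma$, it follows that $g\mid\sigma'$.

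The polynomial $\sigma$ is squarefree, so $\sigma'\neq0$. In characteristic two, $\sigma'$ contains only even powers of $x$. Hence $\sigma'=\varrho^2$ with $\deg\varrho<d(\mathfrak u)/2$, and $g\mid\varrho$.

This forces $d(\mathfrak u)>2m$. It can occur for at most $d(\mathfrak u)/(2m)$ choices of $g$, and so has probability at most $d(\mathfrak u)2^{-m}$.

*The error.* Fix $0<\lambda<\lambda'<1/p-1$. The expected worst-case error is at most

$$2^{-m}\sum_{d(\mathfrak u)>2m}d(\mathfrak u)\,|\mathfrak u|^{|\mathfrak u|}\alpha_{\mathfrak u}\ \le\ C\,2^{-(1+2\lambda)m}\sum_{\mathfrak u}|\mathfrak u|^{|\mathfrak u|}\prod_{n\in\mathfrak u}\alpha_n2^{\lambda'\deg P_n}.$$

The last sum is finite by Lemma 7, because $\sum_nn^{-1/p}(n\log(n+1))^{\lambda'}<\infty$. The exponent $1+2\lambda$ can be taken arbitrarily close to $2/p-1$. Choosing the largest $m$ with $2^{m+1}\le N$ proves the upper bound.

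*Optimality.* Repeat the proof of Theorem 4(a) with the functions $e^{-\|b\|_1}F_v$, which satisfy (3). For the uniform measure,

$$IF_v=\prod_j\frac{\sinh v_j}{v_j}\ge1+\tfrac16\|v\|_2^2.$$

Every deterministic algorithm therefore has worst-case error at least $\frac1{12}e^{-\|b\|_1}\sum_{j>N}b_j^2$. For $b_j=(j\log^2(j+1))^{-1/p}$, this excludes every order above $2/p-1$. ∎

## References

1. J. Dick, R. N. Gantner, Q. T. Le Gia, Ch. Schwab, *Multilevel higher order quasi-Monte Carlo Bayesian estimation*, arXiv:1611.08324.
2. J. Dick, F. Y. Kuo, Q. T. Le Gia, D. Nuyens, Ch. Schwab, *Higher order QMC Galerkin discretization for parametric operator equations*, arXiv:1309.4624.
3. J. Dick, Q. T. Le Gia, Ch. Schwab, *Higher order quasi-Monte Carlo integration for holomorphic, parametric operator equations*, arXiv:1409.2180.
4. J. Zech, Ch. Schwab, *Convergence rates of high dimensional Smolyak quadrature*, ESAIM: M2AN 54 (2020).
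5. I. G. Graham, F. Y. Kuo, J. A. Nichols, R. Scheichl, Ch. Schwab, I. H. Sloan, *Quasi-Monte Carlo finite element methods for elliptic PDEs with lognormal random coefficients*, Numer. Math. 131 (2015).
6. Y. Kazashi, *Quasi-Monte Carlo integration with product weights for elliptic PDEs with log-normal coefficients*, arXiv:1701.05974.
7. Z. Pan, D. Ouyang, Z. He, *Uncertainty quantification using importance-sampled quasi-Monte Carlo with dimension-independent convergence rates*, arXiv:2603.00843.
8. D. Dũng, T. Lê, A. Chernov, *Local Gevrey regularity and quasi-Monte Carlo quadrature for PDEs parameterized on non-compact domains*, arXiv:2606.30972.
9. F. Y. Kuo, D. Nuyens, *Application of quasi-Monte Carlo methods to elliptic PDEs with random diffusion coefficients: a survey of analysis and implementation*, Found. Comput. Math. 16 (2016).
10. D. T. P. Nguyen, D. Nuyens, *MDFEM: Multivariate decomposition finite element method for elliptic PDEs with lognormal diffusion coefficients using higher-order QMC and FEM*, ESAIM: M2AN 55 (2021).
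11. T. Cui, J. Dick, F. Pillichshammer, *Second order interlaced polynomial lattice rules for integration over $\mathbb R^s$*, arXiv:2509.26624.
12. Y. Kazashi, Y. Suzuki, T. Goda, *Optimality of quasi-Monte Carlo methods and suboptimality of the sparse-grid Gauss–Hermite rule in Gaussian Sobolev spaces*, arXiv:2509.18712.
13. D. Dũng, V. K. Nguyen, Ch. Schwab, J. Zech, *Analyticity and sparsity in uncertainty quantification for PDEs with Gaussian random field inputs*, arXiv:2201.01912.
14. F. Bartel, D. Dũng, *Sampling recovery in Bochner spaces and applications to parametric PDEs*, arXiv:2409.05050; D. Dũng, *Simultaneous spatial-parametric collocation approximation for parametric PDEs with log-normal random inputs*, arXiv:2502.07799.
15. C. Marcati, Ch. Schwab, J. Zech, *Sparsity for infinite-parametric holomorphic functions on Gaussian spaces*, arXiv:2504.21639.
16. Z. Pan, *Dimension-independent convergence rates of randomized nets using median-of-means*, arXiv:2505.13815.
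17. C.-H. Rhee, P. W. Glynn, *Unbiased estimation with square root convergence for SDE models*, Oper. Res. 63 (2015).
18. N. Victoir, *Asymmetric cubature formulae with few points in high dimension for symmetric measures*, SIAM J. Numer. Anal. 42 (2004); G. Kuperberg, *Numerical cubature using error-correcting codes*, SIAM J. Numer. Anal. 44 (2006).
19. S. Bezzateev, N. Shekhunova, *Class of generalized Goppa codes perfect in weighted Hamming metric*, Des. Codes Cryptogr. 66 (2013).
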